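\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\oF}{\overline F}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{Large deviations of many--server queues,\\ quasipotentials and Erlang's delay formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Large Deviation Principle (LDP) at rate $n$ is proved for the stationary number--in--the--system process of the $GI/GI/n$ queue, as $n\to\infty$ with the traffic intensity fixed below one. The interarrival and service times are only required to be positive and to have finite means. The deviation function of the stationary distribution is a quasipotential for a nonlinear renewal equation. It is evaluated up to the level of full occupancy for renewal arrivals and at all levels for Poisson arrivals, where the decay rate of the waiting time tail is found as well. For Poisson arrivals it is proved, in addition, that Erlang's formulas for the probability of delay and for the law of a positive delay are asymptotically exact, prefactor included. This holds for every service time distribution with finite mean, provided the traffic intensities satisfy $\sqrt n(1-\rho_n)\to\infty$.
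\end{abstract}

\section{Introduction}
\label{sec:intro}

The first--come--first--served queue with $n$ servers and general interarrival and service times has no tractable stationary distribution. Much of what is known about it concerns the limit in which the service time distribution is fixed and the arrival rate grows in proportion to $n$. Laws of large numbers were obtained by Reed \cite{Ree09} and by Kaspi and Ramanan \cite{KasRam11}. For fluctuations of order $\sqrt n$ in the regime of Halfin and Whitt \cite{HalWhi81}, see \cite{Ree09,PuhRee10} for the process and Gamarnik and Goldberg \cite{GamGol13} and Aghajani and Ramanan \cite{AghRam20} for the stationary distribution. Puhalskii \cite{Puh23,Puh25} treated deviations of order $b_n\sqrt n$, where $b_n\to\infty$. The main result of \cite{Puh25} is an LDP for the stationary distribution, with a quasipotential as the deviation function. It requires that $b_n^6/n\to0$ and that moments of all orders be finite and of controlled growth.

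This paper is concerned with deviations of order $n$. They determine how rarely a large system with a fixed share of spare capacity becomes congested, and how severe the congestion can be. With general service times, results at this scale are available for models without waiting: see Glynn \cite{Gly95} and Blanchet, Chen and Lam \cite{BlaCheLam14} for the infinite server queue, and Blanchet and Lam \cite{BlaLam14} for the loss system. For many--server queues with waiting and reneging, Atar, Budhiraja, Dupuis and Wu \cite{ABDW} derived bounds by a comparison with the Markovian model. Tail asymptotics for fixed $n$, as in Sadowsky \cite{Sad91} and Foss and Korshunov \cite{FosKor12}, concern a different limit. An LDP at rate $n$ for the $GI/GI/n$ queue does not seem to have been available.

The main result, Theorem \ref{the:main}, is such an LDP for the entire stationary process. No exponential or higher moments, no densities and no nonlattice conditions are assumed. The quasipotential that governs the stationary distribution is then evaluated. Up to full occupancy it agrees with the deviation function of the infinite server queue (Theorem \ref{the:below}). For Poisson arrivals it is found at all levels (Theorem \ref{the:poisson}). With $\rho$ the traffic intensity, unit mean service time and $N$ the equilibrium renewal process generated by the service times, the probability that at least $nx$ customers are present, where $x\ge1$, is $e^{-nI(x)+o(n)}$ with
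\begin{equation}
\label{eq:formula}
I(x)=\rho-1-\ln\rho+\inf_{t\ge0}\sup_{\theta\ge0}\bigl(\theta(x-1)-\rho t(e^\theta-1)-\ln Ee^{-\theta N(t)}\bigr).
\end{equation}
For non--Poisson arrivals and $x>1$, the quasipotential is left in variational form.

By \eqref{eq:formula}, the exponential order of the probability of delay in the $M/GI/n$ queue depends on the service time distribution only through its mean. In fact, the same is true of the exact asymptotics. Erlang's delay formula has long been used as an approximation for general service times, see, e.g., Tijms, van Hoorn and Federgruen \cite{THF81}. Burman and Smith \cite{BurSmi83} justified it for phase--type service when $n$ is fixed and the traffic vanishes. For large $n$, upper bounds on the probability of delay were obtained by Goldberg \cite{Gol13} and by Li and Goldberg \cite{LiGol}. They need more than two moments and do not identify the exponent. Theorem \ref{the:erlang} shows that the ratio of the probability of delay to Erlang's formula tends to one whenever $\sqrt n(1-\rho_n)\to\infty$, and that a positive delay is asymptotically exponential. This range includes fixed traffic intensities and the regime of \cite{Puh25}. It extends right up to the Halfin--Whitt regime, where the assertion fails.

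The proof of the LDP follows the weak convergence approach of Puhalskii \cite{Puh91,Puh01}: exponential tightness is checked, and the Large Deviation (LD) limit points are identified through an equation. Three issues have to be addressed.

The first is the infinite past, which the moment conditions serve to control in \cite{Puh25}. Here the comparison queue of Gamarnik and Goldberg \cite{GamGol13} is combined with a count of the servers that ever fall far behind schedule. This takes only the strong law of large numbers.

The second is that the limit equation does not linearise, because the service time distribution is changed by an amount of order one. The change is therefore indexed by the customer's number rather than by time. The input then obeys a standard LDP, and the equation, posed on the whole time axis, is strictly contractive in a weighted $L^1$ sense. No Markovian state descriptor is needed.

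The third is that a trajectory may pass through many periods of congestion before it reaches $x$. A test function, which is harmonic for the renewal random walk on those periods, shows that nothing is gained this way when arrivals are Poisson. It follows that a lower bound from \cite{GamGol13} has the correct exponent, which gives \eqref{eq:formula}.

The model and the results are stated in Section \ref{sec:results}. Section \ref{sec:tight} deals with exponential tightness and Section \ref{sec:equation} with the limit equation. The main result is proved in Section \ref{sec:proof}. The quasipotential is evaluated in Section \ref{sec:quasi}. Section \ref{sec:erlang}, which does not rely on the LDP, establishes the exact asymptotics. Appendix \ref{sec:renewal} supplies the LDP for renewal arrivals without a Cram\'er condition.

\section{The LDP for the stationary queue and its deviation function}
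\label{sec:results}

Let $\xi$ and $\eta$ be strictly positive random variables such that
\begin{equation}
\label{eq:hyp}
E\eta=1,\qquad E\xi=\frac1\rho,\qquad 0<\rho<1.
\end{equation}
The first condition only fixes the unit of time. Let $F$ be the cdf of $\eta$, let $\oF=1-F$ and let $F^{(0)}(t)=\int_0^t\oF(s)\,ds$.

The $n$th queue has $n$ servers. Its arrival epochs $\ldots<\tau_0\le0<\tau_1<\ldots$ form a stationary renewal process on $\R$ with spacings distributed as $\xi/n$. Let $A_n(t)=\max\{i:\tau_i\le t\}$. The service times $\eta_i$, $i\in\Z$, are iid with cdf $F$ and are independent of the arrivals. Service is first--come--first--served, so customer $i$ enters service at
\begin{equation}
\label{eq:rec}
\hat\tau_i=\min\bigl\{t\ge\tau_i:\ \#\{j<i:\hat\tau_j+\eta_j>t\}<n\bigr\}.
\end{equation}
The stationary queue is constructed as in Loynes \cite{Loy62}: only the customers that arrive after time $-s$ are admitted, and then $s\to\infty$. By induction in \eqref{eq:rec}, removing customers does not increase the $\hat\tau_i$ of the others. Hence the $\hat\tau_i$ increase with $s$. Their limits are finite a.s.\ because $\rho<1$, and they satisfy \eqref{eq:rec}. For $s\le t$, let
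\[
R_n(s,t)=\#\{i:\tau_i\le s,\ \hat\tau_i+\eta_i>t\}
\]
be the number of customers that arrive by $s$ and are present at $t$. The number in the system and the virtual waiting time are the stationary processes
\[
Q_n(t)=R_n(t,t),\qquad W_n(t)=\min\{w\ge0:R_n(t,t+w)<n\}.
\]
The law of $Q_n(0)$ is the longterm distribution for the queue started empty.

Random elements of a metric space are said to obey the LDP with deviation function $I$ if $I$ has compact lower level sets and the usual bounds for open and closed sets hold at rate $n$.

The ingredients of the deviation function are introduced next. Let
\[
\psi(\theta)=\inf\{s:Ee^{\theta-s\xi}\le1\},\qquad L(z)=\sup_{\theta\in\R}\,(\theta z-\psi(\theta)).
\]
The function $\psi$ is finite, convex and nondecreasing, with $\psi(0)=0$ and $\psi'_+(0)=\rho$. Thus $L\ge0$, $L(\rho)=0$ and
\begin{equation}
\label{eq:young}
\theta z\le L(z)+\psi(\theta).
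\end{equation}
For Poisson arrivals, $\psi(\theta)=\rho(e^\theta-1)$.

Let $\V$ be the space of nondecreasing rightcontinuous real functions on $\R$, with convergence at the continuity points of the limit. Let $\M$ be the space of measures $\gamma(du,dy)$ on $\R\times(0,\infty)$ that are finite on the strips $\{\abs u\le m\}$. Convergence in $\M$ is tested against bounded continuous functions that vanish outside a strip. Both spaces are Polish. For $a\in\V$, let
\[
I^A(a)=\int_\R L(\dot a(t))\,dt
\]
if $a$ is locally absolutely continuous with $a(0)=0$, and let $I^A(a)=\infty$ otherwise. For $\gamma\in\M$, let
\[
I^S(\gamma)=\int_\R H(u)\,du,\qquad H(u)=\int g(u,y)\ln g(u,y)\,dF(y),
\]
if $\gamma(du,dy)=g(u,y)\,du\,dF(y)$ with $\int g(u,y)\,dF(y)=1$ for all $u$, and let $I^S(\gamma)=\infty$ otherwise. One may think of $g(u,y)\,dF(y)$ as the empirical service time distribution of the customers with numbers near $nu$. By Jensen's inequality, for bounded Borel $f$,
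\begin{equation}
\label{eq:entropy}
\int f(y)g(u,y)\,dF(y)\le H(u)+\ln\int e^{f(y)}\,dF(y).
\end{equation}

A pair $(a,\gamma)$ is called a \emph{control} if its cost $\cC(a,\gamma)=I^A(a)+I^S(\gamma)$ is finite. The equation associated with a control is
\begin{equation}
\label{eq:main}
q(t)=\gamma\bigl\{(u,y):\ a(t-y)-(q(t-y)-1)^+<u\le a(t)\bigr\},\qquad t\in\R.
\end{equation}
If $g=1$, it is the nonlinear renewal equation of \cite{Ree09,PuhRee10}, written on the whole line.

\begin{theorem}
\label{the:main}
Suppose that \eqref{eq:hyp} holds.
\begin{enumerate}
\item For every control $(a,\gamma)$, the equation \eqref{eq:main} has a unique bounded continuous solution $q=\Gamma(a,\gamma)$.
\item The processes $(Q_n(t)/n,\,t\in\R)$ obey the LDP in the Skorohod space $\D(\R,\R)$ with deviation function
\[
I^Q(q)=\inf\{\cC(a,\gamma):\Gamma(a,\gamma)=q\}.
\]
\item The random variables $Q_n(0)/n$ obey the LDP in $\R_+$, the deviation function being the quasipotential
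\[
I(x)=\inf\{I^Q(q):q(0)=x\}.
\]
\end{enumerate}
\end{theorem}

The next two theorems evaluate $I$. Let
\begin{gather*}
\phi_\theta(s)=\ln\bigl(F(s)+e^\theta\oF(s)\bigr),\qquad \Psi(\theta)=\int_0^\infty\psi(\phi_\theta(s))\,ds,\\
I^\infty(x)=\sup_{\theta\in\R}\,(\theta x-\Psi(\theta)).
\end{gather*}
The function $I^\infty$ is the one found by Glynn \cite{Gly95} for the infinite server queue. For Poisson arrivals, $I^\infty(x)=x\ln(x/\rho)-x+\rho$.

\begin{theorem}
\label{the:below}
Suppose that \eqref{eq:hyp} holds. Then $I\le I^\infty$ on $\R_+$ and $I=I^\infty$ on $[0,1]$. If $I^\infty(x)<\infty$ for some $x>1$, then
\[
\lim_{n\to\infty}\frac1n\ln P(W_n(0)>0)=-I^\infty(1).
\]
\end{theorem}

Let $(N(t),t\ge0)$ be the counting renewal process with delay cdf $F^{(0)}$ and spacing cdf $F$. For $x\ge1$ and $w\ge0$, let
\[
J(x,w)=\rho-1-\ln\rho+\inf_{t\ge0}\sup_{\theta\ge0}\bigl(\theta(x-1)-\rho t(e^\theta-1)-\ln Ee^{-\theta N(t+w)}\bigr).
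\]

\begin{theorem}
\label{the:poisson}
Suppose that \eqref{eq:hyp} holds and that the arrivals are Poisson. Then, for $x\ge1$ and $w\ge0$,
\begin{equation}
\label{eq:R}
\lim_{n\to\infty}\frac1n\ln P(R_n(-w,0)\ge nx)=-J(x,w).
\end{equation}
Furthermore, $I(x)=J(x,0)$ for $x\ge1$, and
\[
\lim_{n\to\infty}\frac1n\ln P(W_n(0)>w)=-J(1,w).
\]
\end{theorem}

\begin{remark}
If $F$ is exponential, there is a saddle point with $\theta=\ln(1/\rho)$, and $J(x,w)=\rho-1-x\ln\rho+(1-\rho)w$, in agreement with the known $M/M/n$ distributions. In general, $J$ involves all of $F$, whereas $J(1,0)=\rho-1-\ln\rho$ does not.
\end{remark}

In the last result the traffic intensity may depend on $n$. Erlang's delay formula is
\[
C_n=\frac{(n\rho_n)^n}{n!\,(1-\rho_n)}\Bigl(\sum_{j=0}^{n-1}\frac{(n\rho_n)^j}{j!}+\frac{(n\rho_n)^n}{n!\,(1-\rho_n)}\Bigr)^{-1}.
\]

\begin{theorem}
\label{the:erlang}
Let $F$ be any distribution on $(0,\infty)$ with mean one. Suppose that the arrivals at the $n$th queue are Poisson of rate $n\rho_n$, where $0<\rho_n<1$ and $\sqrt n(1-\rho_n)\to\infty$. Then
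\[
\lim_{n\to\infty}\ \sup_{w\ge0}\ \Bigl|\frac{P(W_n(0)>w)}{C_n}-e^{-n(1-\rho_n)w}\Bigr|=0.
\]
In particular, $P(W_n(0)>0)/C_n\to1$.
\end{theorem}

\begin{remark}
The condition on $\rho_n$ cannot be dropped. If $\sqrt n(1-\rho_n)\to\beta\in(0,\infty)$, the limiting probability of delay for deterministic service, see Jelenkovi\'c, Mandelbaum and Mom\v{c}ilovi\'c \cite{JMM04}, is a different function of $\beta$ from the one for exponential service in \cite{HalWhi81}.
\end{remark}

\section{Exponential tightness of the number of customers and of their ages}
\label{sec:tight}

The next lemma contains all that is needed about the distant past.

\begin{lemma}
\label{le:tight}
Under \eqref{eq:hyp}, $Q_n(0)<\infty$ a.s.\ and, for every $\epsilon>0$,
\begin{align}
\label{eq:tight1}
&\lim_{r\to\infty}\limsup_{n\to\infty}P(Q_n(0)>rn)^{1/n}=0,\\
\label{eq:tight2}
&\lim_{T\to\infty}\limsup_{n\to\infty}P(R_n(-T,0)>\epsilon n)^{1/n}=0.
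\end{align}
\end{lemma}

\begin{proof}
By monotone convergence, it suffices to obtain bounds, uniform in $s$, for the queue that admits only the customers arriving after $-s$. The comparison below is a version of the one in Gamarnik and Goldberg \cite{GamGol13}.

Let $N_1,\ldots,N_n$ be independent stationary renewal processes on $\R$ with spacing cdf $F$, independent of the arrivals. Almost surely, no two of them share an epoch. In the order of arrival, let customer $i$ take the first epoch $\tau_i'\ge\tau_i$ of their superposition that has not been taken. Let the customer's service time be the spacing that begins at $\tau'_i$ in the renewal process concerned.

List the spacings that begin after $-s$ in the order of their left endpoints. They are iid with cdf $F$, and are independent of the arrivals and of the first epochs of the $N_j$ after $-s$. Whether a spacing is taken is determined by the arrivals, those first epochs and the spacings listed earlier. Hence the service times are iid with cdf $F$ and are independent of the arrivals, so they may be used as the $\eta_i$.

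At most $n-1$ indices $j<i$ have $\tau_j'+\eta_j>\tau_i'$, because each such $j$ occupies a spacing that covers $\tau_i'$ in one of the other $n-1$ processes. By induction in \eqref{eq:rec}, $\hat\tau_i\le\tau_i'$ for all $i$.

Let $A_n[\cdot,\cdot]$ and $N_j[\cdot,\cdot]$ denote the numbers of epochs in an interval, and let
\[
M_n(w)=\sup_{t\ge0}\Bigl(A_n[-w-t,-w]-\sum_{j=1}^nN_j[-w-t,0]\Bigr)^+.
\]
Then
\begin{equation}
\label{eq:lindley}
\#\{i:\tau_i\le-w,\ \tau_i'>0\}\le M_n(w).
\end{equation}
Indeed, suppose that the lefthand side is positive. Let $-w-t$ be the last arrival epoch, no later than $-w$, at which nobody is found waiting for a renewal epoch. Every renewal epoch in $[-w-t,0]$ is then taken by a customer that arrived in $[-w-t,-w]$, which gives \eqref{eq:lindley}.

By \eqref{eq:lindley} and its translate by $-w$,
\begin{equation}
\label{eq:compare}
Q_n(0)\le n+M_n(0),\qquad R_n(-2w,0)\le M_n'(w)+K_n(w).
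\end{equation}
Here $M_n'(w)$ is distributed as $M_n(w)$, and $K_n(w)$ is the number of the $N_j$ with no epochs in $(-w,0]$. The latter variable is binomial, so
\begin{equation}
\label{eq:binom}
P(K_n(w)>\epsilon n)\le2^n(1-F^{(0)}(w))^{\epsilon n}.
\end{equation}

Fix $\rho<\rho_1<\rho_2<1$. The random variable $1-\rho_1\xi$ is bounded above and has negative mean, so $Ee^{\vartheta(1-\rho_1\xi)}\le1$ for some $\vartheta>0$. If $[-w-t,-w]$ contains $m+1$ arrivals, the $m$ spacings between them add up to at most $t$. The maximal inequality for nonnegative supermartingales yields
\begin{equation}
\label{eq:arr}
P\bigl(A_n[-w-t,-w]>n(\rho_1t+r)\text{ for some }t\ge0\bigr)\le e^{-\vartheta(nr-1)}.
\end{equation}
Call $N_j$ good if $N_j[-t,0]\ge\rho_2t-r$ for all $t\ge0$. By the strong law of large numbers, the probability $\delta(r)$ of not being good tends to zero as $r\to\infty$. If at least $n\rho_1/\rho_2$ of the processes are good, then $\sum_jN_j[-t,0]\ge n(\rho_1t-r)$ for all $t\ge0$. Therefore,
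\begin{equation}
\label{eq:M}
P\bigl(M_n(w)>n(2r-\rho_1w)^+\bigr)\le e^{-\vartheta(nr-1)}+2^n\delta(r)^{n(1-\rho_1/\rho_2)}.
\end{equation}
Taking $w=0$ and using \eqref{eq:compare} proves that $Q_n(0)<\infty$ and that \eqref{eq:tight1} holds. Taking $r=\rho_1w/2$ and using \eqref{eq:compare} and \eqref{eq:binom} proves \eqref{eq:tight2}.
\end{proof}

\section{The limit equation}
\label{sec:equation}

In this section a control $(a,\gamma)$ is fixed. A \emph{solution} is a bounded Borel function $q$ that satisfies \eqref{eq:main} for all $t$. With
\begin{equation}
\label{eq:k}
k(t)=a(t)-(q(t)-1)^+,\qquad B_t=\{(u,y):k(t-y)<u\le a(t)\},
\end{equation}
the equation reads $q(t)=\gamma(B_t)$.

\begin{lemma}
\label{le:past}
Every solution satisfies $\limsup_{t\to-\infty}q(t)\le\rho$. In particular, $k=a$ in a neighbourhood of $-\infty$.
\end{lemma}

\begin{proof}
Let $\bar q$ denote the upper limit. As $\rho<1$, it suffices to prove that
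\begin{equation}
\label{eq:barq}
\bar q\le\rho+(\bar q-1)^+.
\end{equation}
Suppose that $a(-\infty)>-\infty$. The first marginal of $\gamma$ being Lebesgue measure, $q(t)\le a(t)-a(-\infty)+\sup_{s\le t}(q(s)-1)^+$, and \eqref{eq:barq} follows.

Suppose that $a(-\infty)=-\infty$ and let $\theta>0$. Integrating the inequality $\theta g\le(g\ln g-g+1)+e^\theta-1$ over $B_t$ against $du\,dF(y)$ yields
\begin{multline*}
\theta q(t)\le\int_{-\infty}^{a(t)}H(u)\,du\\
+(e^\theta-1)\Bigl(\int_0^\infty\dot a(t-s)\oF(s)\,ds+\int(q(t-y)-1)^+\,dF(y)\Bigr).
\end{multline*}
By \eqref{eq:young},
\begin{equation}
\label{eq:load}
\theta\int_0^\infty\dot a(t-s)\oF(s)\,ds\le\int_{-\infty}^tL(\dot a(s))\,ds+\psi(\theta).
\end{equation}
The cost being finite, letting $t\to-\infty$ gives
\[
\bar q\le\frac{e^\theta-1}{\theta}\Bigl(\frac{\psi(\theta)}{\theta}+(\bar q-1)^+\Bigr).
\]
It remains to let $\theta\downarrow0$.
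\end{proof}

\begin{lemma}
\label{le:unique}
Any two solutions agree a.e. A solution $q$ such that $a-q\in\V$ is continuous.
\end{lemma}

\begin{proof}
Let $q$ and $q'$ be solutions, with $k$ and $k'$ defined by \eqref{eq:k}. Let $\Lambda(s)$ be the interval $(k(s)\wedge k'(s),\,k(s)\vee k'(s)]$. Then
\begin{equation}
\label{eq:diff}
\abs{k(t)-k'(t)}\le\abs{q(t)-q'(t)}\le\gamma\{(u,y):u\in\Lambda(t-y)\}.
\end{equation}
Let $v(u)=\int_\R e^{-s}\ind{u\in\Lambda(s)}\,ds$. Multiplying \eqref{eq:diff} by $e^{-t}$ and integrating in $t$ yields
\begin{equation}
\label{eq:contract}
\int_\R v(u)\,du\le\int_\R e^{-t}\abs{q(t)-q'(t)}\,dt\le\int_\R v(u)\Bigl(\int e^{-y}g(u,y)\,dF(y)\Bigr)du.
\end{equation}
The leftmost integral is finite, since $k-k'$ is bounded and, by Lemma \ref{le:past}, vanishes near $-\infty$. The inner integral on the right is strictly less than one for every $u$, because $F(0)=0$. Hence $v=0$ a.e., and $q=q'$ a.e.

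Suppose now that $a-q\in\V$, so that $k=a\wedge(a-q+1)\in\V$. As $s\uparrow t$, the indicator of $B_s$ tends to the indicator of $\{k((t-y)-)<u\le a(t)\}$, except possibly where $u=a(t)$ or $u=k((t-y)-)$. The exceptional set is null for $du\,dF(y)$, hence for $\gamma$. For $s\in[t-1,t]$, the sets $B_s$ lie in $\{k(t-1-y)<u\le a(t)\}$, which has finite $\gamma$--measure. By dominated convergence, $q'(t)=q(t-)$ is also a solution.

For this pair, $\Lambda(s)$ is nonempty for only countably many $s$. Repeat the argument with sums over $t$ and $s$ in place of the integrals. The leftmost member of \eqref{eq:contract} becomes $\sum_se^{-s}(k(s)-k(s-))$. It is finite because $k$ is nondecreasing, is continuous near $-\infty$ and is at most $a$, which grows at most linearly by \eqref{eq:young}. It follows that $\sum_te^{-t}\abs{q(t)-q(t-)}=0$.
\end{proof}

\section{LD limit points and the proof of the main result}
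\label{sec:proof}

Let
\[
a_n=\frac{A_n}n,\quad q_n=\frac{Q_n}n,\quad D_n=a_n-q_n,\quad k_n=a_n-(q_n-1)^+,\quad\gamma_n=\frac1n\sum_{i\in\Z}\delta_{(i/n,\eta_i)}.
\]
The increments of $nD_n$ count departures, so $D_n\in\V$. The customers waiting at $t$ are the last $(Q_n(t)-n)^+$ to have arrived, so $nk_n(t)=\max\{i:\hat\tau_i\le t\}$. Thus $\hat\tau_i+\eta_i>t$ if and only if $i/n>k_n(t-\eta_i)$. It follows that, with $B_{n,t}=\{(u,y):k_n(t-y)<u\le a_n(t)\}$,
\begin{equation}
\label{eq:prelimit}
q_n(t)=\gamma_n(B_{n,t}),\qquad\frac{R_n(s,t)}n=\gamma_n\bigl(B_{n,t}\cap\{u\le a_n(s)\}\bigr).
\end{equation}

By the sequential form of Sanov's theorem, see Dembo and Zajic \cite{DemZaj95}, the measures $n^{-1}\sum_{i=1}^n\delta_{(i/n,\eta_i)}$ on $[0,1]\times(0,\infty)$ obey the LDP for the weak topology. The deviation function is the relative entropy with respect to $du\,dF(y)$ if the first marginal is Lebesgue measure, and is infinite otherwise. The measure $\gamma_n$ is a sum of independent translated copies of that measure. By the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DemZei98}, the $\gamma_n$ obey the LDP in $\M$ with $I^S$. By Lemma \ref{le:renewal}, the $a_n$ obey the LDP in $\V$ with $I^A$. By independence, the $(a_n,\gamma_n)$ obey the LDP with deviation function $\cC$. They are exponentially tight, the space being Polish.

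Let $\Xi_n=(a_n,\gamma_n,D_n)$. By \eqref{eq:tight1}, \eqref{eq:arr} and stationarity, the sequence $D_n(j)$ is exponentially tight in $\R$ for each $j\in\Z$. The sets $\{D\in\V:\abs{D(j)}\le r_j\text{ for all }j\in\Z\}$ are relatively compact by Helly's theorem. Hence the sequence $\Xi_n$ is exponentially tight in $\V\times\M\times\V$. By Puhalskii \cite{Puh91}, see also \cite[Lemma 4.1.23]{DemZei98}, each of its subsequences has a further subsequence that obeys an LDP.

\begin{lemma}
\label{le:limit}
Suppose that $\Xi_n$ obeys the LDP along a subsequence with deviation function $\tilde I$. If $\tilde I(a,\gamma,D)<\infty$, then $(a,\gamma)$ is a control and $q=a-D$ is a solution of \eqref{eq:main}.
\end{lemma}

\begin{proof}
All limits in $n$ are taken along the subsequence. By the contraction principle,
\begin{equation}
\label{eq:marginal}
\cC(a,\gamma)=\inf_{D'\in\V}\tilde I(a,\gamma,D').
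\end{equation}
So $(a,\gamma)$ is a control, and $a$ is continuous. Define $k\in\V$ and $B_t$ by \eqref{eq:k}, and let
\begin{equation}
\label{eq:kappa}
\kappa(u)=\inf\{s:k(s)\ge u\}\in[-\infty,\infty].
\end{equation}
The sets $\{(u,y):\kappa(u)+y=t\}$ are disjoint for distinct $t$, and $\gamma$ is $\sigma$--finite. Hence there is a countable dense set $\mathcal T$ of continuity points $t$ of $D$ for which those sets are $\gamma$--null.

Call a sequence of events $\mathcal E_n$ negligible if $\limsup_nP(\mathcal E_n)^{1/n}<e^{-\tilde I(a,\gamma,D)}$. By Lemma \ref{le:tight} and stationarity, there exist $r$ and $T_1,T_2,\ldots$ such that the sequences
\begin{equation}
\label{eq:negl}
\{q_n(t)>r\}\quad\text{and}\quad\{R_n(t-T_j,t)>n/j\},\qquad t\in\mathcal T,\ j\ge1,
\end{equation}
are all negligible. A finite union of negligible sequences is negligible. By the LD lower bound, for $n$ large it cannot cover the event that $\Xi_n$ lies in a given neighbourhood of $(a,\gamma,D)$. A diagonal argument therefore provides outcomes $\omega_n$, satisfying \eqref{eq:prelimit}, such that $\Xi_n(\omega_n)\to(a,\gamma,D)$ and such that each sequence in \eqref{eq:negl} is avoided for all $n$ large enough. In the rest of the proof, everything is evaluated at $\omega_n$.

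Let $t\in\mathcal T$. Then $q_n(t)\to q(t)$, so $0\le q(t)\le r$. Besides, $k_n\to k$ in $\V$. If $(u_n,y_n)\to(u,y)$, then $\mathbf 1_{B_{n,t}}(u_n,y_n)\to\mathbf 1_{B_t}(u,y)$, unless
\[
u=a(t),\quad\text{or}\quad u=k((t-y)-),\quad\text{or}\quad k((t-y)-)<u\le k(t-y).
\]
The first two sets are $\gamma$--null by absolute continuity. On the third, $\kappa(u)+y=t$, so it is $\gamma$--null too. By the extended continuous mapping theorem, for every $m>0$,
\[
\gamma_n(B_{n,t}\cap\{u>-m\})\to\gamma(B_t\cap\{u>-m\}).
\]
If $-m<a(t-T_j)$, then \eqref{eq:prelimit} gives $\gamma_n(B_{n,t}\cap\{u\le-m\})\le1/j$ for $n$ large. For such $m$,
\[
0\le q(t)-\gamma(B_t\cap\{u>-m\})\le\frac1j.
\]
Letting $m\to\infty$ and then $j\to\infty$ shows that $q(t)=\gamma(B_t)$ for $t\in\mathcal T$.

Now let $t$ be arbitrary and $t'\downarrow t$. The sets $B_{t'}\cap\{u\le a(t)\}$ increase to $B_t$, and the rest of $B_{t'}$ has measure at most $a(t')-a(t)$. So $\gamma(B_t)$ is rightcontinuous in $t$, as is $q$. Hence the equation and the bound $0\le q\le r$ hold on $\R$.
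\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Let $\tilde I$ be as in Lemma \ref{le:limit} and let $(a,\gamma)$ be a control. By \eqref{eq:marginal}, $\tilde I(a,\gamma,D)<\infty$ for some $D$. By Lemmas \ref{le:limit} and \ref{le:unique}, $a-D$ is a continuous solution, and there is no other. This proves part 1.

It also shows that $\tilde I(a,\gamma,D)=\cC(a,\gamma)$ if $(a,\gamma)$ is a control and $D=a-\Gamma(a,\gamma)$, and that $\tilde I(a,\gamma,D)=\infty$ otherwise. Thus $\tilde I$ does not depend on the subsequence, and the whole sequence $\Xi_n$ obeys the LDP with $\tilde I$.

Monotone functions that converge to a continuous function do so locally uniformly. Hence the Borel map $(a,\gamma,D)\mapsto(a,a-D)$ into $\D(\R,\R^2)$ is continuous at every point where $\tilde I$ is finite, and so are evaluations at fixed times. This is enough for the contraction principle, see \cite[Section 4.2.1]{DemZei98}. Parts 2 and 3 follow.
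\end{proof}

\section{Evaluation of the quasipotential}
\label{sec:quasi}

\begin{lemma}
\label{le:monot}
$I(\rho)=0$, and $I$ is nondecreasing on $[\rho,\infty)$.
\end{lemma}

\begin{proof}
The control with $a(t)=\rho t$ and $g=1$ has zero cost and gives $q=\rho$. Let $\rho<x'<x$, and let $q=\Gamma(a,\gamma)$ have $q(0)=x$. By Lemma \ref{le:past} and continuity, $q(s)=x'$ for some $s<0$. The control given by $a(s+\cdot)-a(s)$ and $g(a(s)+\cdot,\cdot)$ has the same cost, and its solution is $q(s+\cdot)$. Hence $I(x')\le I(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:below}]
Since $\abs{\phi_\theta(s)}\le(e^{\abs\theta}-1)\oF(s)$, the function $\Psi$ is finite. It is convex, and $\Psi(0)=0$. Also $\Psi(\theta)\ge\rho\theta$, because $\psi(\phi)\ge\rho\phi$ and $\phi_\theta\ge\theta\oF$. So $I^\infty(\rho)=0$, and $I^\infty$ is nonincreasing on $[0,\rho]$.

Given a control, let $\overline G(u,s)=\int_{(s,\infty)}g(u,y)\,dF(y)$ and
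\[
z(t)=\gamma\{(u,y):a(t-y)<u\le a(t)\}=\int_0^\infty\dot a(t-s)\,\overline G(a(t-s),s)\,ds.
\]
This is the content of the associated infinite server queue. By \eqref{eq:main}, $z\le q$, and $z(t)=q(t)$ if $q\le1$ on $(-\infty,t)$. By \eqref{eq:entropy} with $f(y)=\theta\ind{y>s}$ and by \eqref{eq:young},
\[
\theta z(t)\le\int_0^\infty\dot a(t-s)\bigl(H(a(t-s))+\phi_\theta(s)\bigr)ds\le\cC(a,\gamma)+\Psi(\theta).
\]
Thus $\cC(a,\gamma)\ge I^\infty(z(t))$ for all $t$.

Suppose that $q(0)=x\le1$. If $x\le\rho$, then $z(0)\le x$, so $I^\infty(z(0))\ge I^\infty(x)$. If $x>\rho$, Lemma \ref{le:past} shows that there is a first time $t$ with $q(t)=x$, and then $z(t)=x$. Hence $I\ge I^\infty$ on $[0,1]$.

For the reverse inequality, let $x\ne\rho$ be an interior point of the set $\{I^\infty<\infty\}$. Then $x=p\Psi'_-(\theta)+(1-p)\Psi'_+(\theta)$ for some $\theta\in\R$ and $p\in[0,1]$, and $I^\infty(x)=\theta x-\Psi(\theta)$. For $s>0$, put
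\[
\dot a(-s)=p\psi'_-(\phi_\theta(s))+(1-p)\psi'_+(\phi_\theta(s)),\qquad g(a(-s),y)=e^{\theta\ind{y>s}-\phi_\theta(s)}.
\]
Elsewhere put $\dot a=\rho$ and $g=1$, and let $a(0)=0$. The definition of $g(u,\cdot)$ is unambiguous for all but countably many $u$. One has
\begin{gather*}
\overline G(a(-s),s)=\partial_\theta\phi_\theta(s),\qquad H(a(-s))=\theta\,\partial_\theta\phi_\theta(s)-\phi_\theta(s),\\
L(\dot a(-s))=\dot a(-s)\phi_\theta(s)-\psi(\phi_\theta(s)).
\end{gather*}
By convexity, the one--sided derivatives of $\Psi$ may be taken under the integral sign. It follows that $z(0)=x$ and that $\cC(a,\gamma)=\theta x-\Psi(\theta)=I^\infty(x)$.

If $x>\rho$, then $q(0)\ge x$, and Lemma \ref{le:monot} gives $I(x)\le I^\infty(x)$. If $x<\rho$, then $\theta\le0$. In that case $\dot a\le\rho$, and $\overline G(u,\cdot)\le\oF$ because $g(u,\cdot)$ is nonincreasing. Hence $z\le\rho$, so $z$ is a solution of \eqref{eq:main}. By Lemma \ref{le:unique} and the continuity of $q$, one has $q\le\rho$, whence $q(0)=z(0)=x$. Again $I(x)\le I^\infty(x)$. The inequality holds at $x=\rho$, and it extends to the endpoints of $\{I^\infty<\infty\}$ because $I$ is lower semicontinuous and $I^\infty$ is convex.

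Finally, $\{W_n(0)>0\}=\{Q_n(0)\ge n\}$. By Lemma \ref{le:monot}, $\inf_{x\ge1}I(x)=I^\infty(1)$. If $I^\infty$ is finite at some $x>1$, it is continuous at $1$, so $\inf_{x>1}I(x)\le I^\infty(1)$. The last assertion follows from the LDP.
\end{proof}

The next lemma is the key step for Poisson arrivals.

\begin{lemma}
\label{le:cost}
Let $\psi(\theta)=\rho(e^\theta-1)$, $x\ge1$ and $w\ge0$. If $q=\Gamma(a,\gamma)$ satisfies $q(0)+a(-w)\ge x$, then $\cC(a,\gamma)\ge J(x,w)$.
\end{lemma}

\begin{proof}
By the proof of Theorem \ref{the:main}, the functions $D=a-q$ and $k=a\wedge(D+1)$ are continuous and nondecreasing. In particular, $q(s)\ge q(0)+a(s)\ge1$ for $s\in[-w,0]$. Let $-r=\sup\{s\le-w:q(s)\le1\}$, which is finite by Lemma \ref{le:past}. Then $q(-r)=1$, $q\ge1$ on $[-r,0]$, and
\begin{equation}
\label{eq:entries}
k(0)-k(-r)=1-q(0)-a(-r)\le a(-w)-a(-r)-(x-1).
\end{equation}
Let
\[
U=\{s\le-r:q(s)>1\},\qquad V=\{s\le-r:q(s)\le1\}.
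\]
The set $U$ of the earlier periods of congestion is open and bounded. As Stieltjes measures,
\begin{equation}
\label{eq:measures}
dk=dD\ \text{ on }U\cup(-r,0],\qquad dk=da\ \text{ on }V.
\end{equation}
The first relation holds because $k=D+1$ there. For the second, apply to $f=a-k$ the change of variables formula $\int_s^t\ind{f=0}\,df=\int_{f(s)}^{f(t)}\ind{v=0}\,dv=0$, which is valid for continuous $f$ of locally bounded variation.

\emph{The test function.} Fix $\theta\ge0$ and $c>0$. Start a random walk with step cdf $F$ at $s$, and stop it as soon as it is in $V\cup(0,\infty)$. Let the payoff be $1$ if the walk stops in $V$. Otherwise let it be $ce^{-\theta\nu}$, where $\nu$ is the number of visits to $(-r,0]$, the starting point included. Let $h(s)$ be the expected payoff, and let $\hat h(s)=\int h(s+y)\,dF(y)$. The function $h$ is Borel, bounded and bounded away from zero, and
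\begin{equation}
\label{eq:h}
h=1\text{ on }V,\quad h=\hat h\text{ on }U,\quad h=e^{-\theta}\hat h\text{ on }(-r,0],\quad h=c\text{ on }(0,\infty).
\end{equation}
If $(-\infty,t_0]\subset V$, then $\abs{\hat h(s)-1}$ and $\abs{\ln\hat h(s)}$ are at most a constant multiple of $\oF(t_0-s)$ for $s\le t_0$. In view of \eqref{eq:load}, all the integrals below converge absolutely. By \eqref{eq:h} and the definition of $N$,
\begin{multline}
\label{eq:telescope}
\int_V(\hat h-1)\,ds=\int_{-\infty}^{-r}(\hat h-h)\,ds=\int\int_{-r}^{-r+y}(h(s)-1)\,ds\,dF(y)\\
=\int_0^\infty(h(v-r)-1)\oF(v)\,dv=cEe^{-\theta N(r)}-1.
\end{multline}

\emph{The cost of service.} Define $\kappa$ by \eqref{eq:kappa}. It carries Lebesgue measure on $(k(-\infty),k(0)]$ to the measure $dk$ on $(-\infty,0]$. By \eqref{eq:main}, for $s<t$,
\[
D(t)-D(s)=\gamma\{k(s-y)<u\le k(t-y)\}=\gamma\{s<\kappa(u)+y\le t\},
\]
and
\[
\gamma\{u\le k(0),\ \kappa(u)+y>0\}=q(0)-(a(0)-k(0))=1.
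\]
So the map $(u,y)\mapsto\kappa(u)+y$ carries the restriction of $\gamma$ to $\{k(-\infty)<u\le k(0)\}$ to a measure that equals $dD$ on $(-\infty,0]$ and has mass one on $(0,\infty)$. Apply \eqref{eq:entropy} to $f(y)=\ln h(\kappa(u)+y)$ and integrate over those $u$. With the use of \eqref{eq:measures} and \eqref{eq:h},
\begin{multline}
\label{eq:service}
I^S(\gamma)\ge\ln c+\int_{-\infty}^0\ln h\,dD-\int_{-\infty}^0\ln\hat h\,dk\\
=\ln c-\theta(k(0)-k(-r))-\int_V\ln\hat h\,da.
\end{multline}

\emph{The cost of arrivals.} Apply \eqref{eq:young} with the multiplier $\ln\hat h$ on $V$ and with the multiplier $\theta$ on $(-r,-w]$:
\begin{multline}
\label{eq:arrival}
I^A(a)\ge\int_V\ln\hat h\,da-\rho\int_V(\hat h-1)\,ds\\
+\theta(a(-w)-a(-r))-\rho(r-w)(e^\theta-1).
\end{multline}

Adding \eqref{eq:service} and \eqref{eq:arrival}, and using \eqref{eq:entries} and \eqref{eq:telescope}, yields
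\[
\cC(a,\gamma)\ge\ln c-\rho\bigl(cEe^{-\theta N(r)}-1\bigr)+\theta(x-1)-\rho(r-w)(e^\theta-1).
\]
The set $U$ has dropped out. The choice $1/c=\rho Ee^{-\theta N(r)}$ gives, with $t=r-w\ge0$,
\[
\cC(a,\gamma)\ge\rho-1-\ln\rho+\theta(x-1)-\rho t(e^\theta-1)-\ln Ee^{-\theta N(t+w)}.
\]
As $\theta\ge0$ is arbitrary and $t$ does not depend on it, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:poisson}]
The number of arrivals in $(-w,0]$ is $-A_n(-w)$, so $R_n(-w,0)\ge Q_n(0)+A_n(-w)$. There is equality if $R_n(-w,0)\ge n$, since then none of those arrivals has entered service by time $0$. Thus, for $x\ge1$,
\begin{equation}
\label{eq:event}
\{R_n(-w,0)\ge nx\}=\{q_n(0)+a_n(-w)\ge x\}.
\end{equation}
The LDP for $\Xi_n$ and Lemma \ref{le:cost} give the upper bound in \eqref{eq:R}.

The lower bound uses a construction from Gamarnik and Goldberg \cite{GamGol13}. Fix $t\ge0$ and let $r=t+w$. The number $Z$ of the customers with $\tau_i\le-r<\tau_i+\eta_i$ is Poisson with mean $n\rho$. Given $Z$, their residual times $\tau_i+\eta_i+r$, taken in random order, are iid with cdf $F^{(0)}$ and are independent of the input after $-r$.

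On the event $\{Z=n\}$, remove all the other customers that arrive by $-r$. This does not increase $Q_n(0)$. The $n$ customers retained do not wait, so at time $-r$ all servers are busy with those residual times. The law of the reduced system is unchanged if each server draws its subsequent service times from an iid sequence of its own. Server $j$ then completes at most $N_j(r)$ services in $(-r,0]$, where the $N_j$ are independent copies of $N$, independent of the arrivals after $-r$. By \eqref{eq:event},
\[
P(R_n(-w,0)\ge nx)\ge P(Z=n)\,P\Bigl(\sum_{j=1}^n\bigl(\pi_j-N_j(t+w)\bigr)\ge n(x-1)\Bigr),
\]
where the $\pi_j$ are iid Poisson with mean $\rho t$ and are independent of the $N_j$. By Stirling's formula, $n^{-1}\ln P(Z=n)\to-(\rho-1-\ln\rho)$. By Cram\'er's theorem for closed halflines \cite[Corollary 2.2.19]{DemZei98}, $n^{-1}$ times the logarithm of the second factor tends to
\[
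-\sup_{\theta\ge0}\bigl(\theta(x-1)-\rho t(e^\theta-1)-\ln Ee^{-\theta N(t+w)}\bigr).
\]
Optimising over $t$ proves \eqref{eq:R}.

By Lemma \ref{le:cost}, $I(x)\ge J(x,0)$. By \eqref{eq:R}, the LD upper bound and Lemma \ref{le:monot}, $J(x,0)\ge\inf_{x'\ge x}I(x')=I(x)$. The assertion on waiting times is \eqref{eq:R} with $x=1$, because $\{W_n(-w)>w\}=\{R_n(-w,0)\ge n\}$.
\end{proof}

\section{Exact asymptotics of the waiting time}
\label{sec:erlang}

This section proves Theorem \ref{the:erlang}, whose hypotheses are assumed throughout. The index $n$ is mostly suppressed. Let
\[
\lambda=n\rho,\qquad\ell=\frac1{1-\rho},
\]
so that $n-\lambda=n/\ell$ and $\ell=o(\sqrt n)$. Let $Z(t)=\#\{i:\tau_i\le t<\tau_i+\eta_i\}$ be the infinite server queue with the same input. Write $Z$, $Q$ and $W$ for the values at time $0$. Then $Z\le Q$, and $Z$ is Poisson with mean $\lambda$. Let $p_j=P(Z=j)$ and $p=P(Z\ge n)$.

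Since $p_{j+1}/p_j\le\rho$ for $j\ge n$, a comparison with the geometric distribution gives
\begin{equation}
\label{eq:overshoot}
E(Z-n\mid Z\ge n)\le\rho\ell.
\end{equation}
Besides, $\rho^j(1-j^2/n)\le p_{n+j}/p_n\le\rho^j$ and $\sum_jj^2\rho^j\le2\ell^3$, so $p\sim\ell p_n$. By Chebyshev's inequality, $p\to0$. As $C_n=\ell p_n/(1-p+\ell p_n)$,
\begin{equation}
\label{eq:equiv}
C_n\sim\ell p_n\sim p.
\end{equation}

By Little's law, the mean number of busy servers is $E(Q\wedge n)=\lambda=EZ$. So the nonnegative random variable $G=Q\wedge n-Z\wedge n$ satisfies
\begin{equation}
\label{eq:budget}
EG=E(Z-n)^+\le\rho\ell p.
\end{equation}
The idea of the proof is as follows. A delay contributes to $G$ one service time after it occurs, and by then $Z$ is well below $n$. Such contributions use up almost all of the righthand side of \eqref{eq:budget}. Too little is left for $Q$ to differ appreciably from $Z$ when $Z$ is just below $n$.

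Let
\[
f_n(t)=P(W>t\ell/n\mid Z\ge n).
\]

\begin{lemma}
\label{le:echo}
For every $T>0$, as $n\to\infty$,
\[
E(G;\,Z\le n-\sqrt n)\ge\rho\ell p\Bigl(\int_0^Tf_n(t)\,dt-o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $w=T\ell/n$ and
\begin{align*}
Y&=\#\{i:\tau_i\le0,\ \tau_i+\eta_i>-w\},\\
\Delta&=\#\{i:-w<\tau_i+\eta_i\le0<\hat\tau_i+\eta_i\}.
\end{align*}
Then $Z+\Delta\le Q\wedge Y$. So on the event $\{Y\le n-\sqrt n\}$ one has $Z\le n-\sqrt n$ and $G\ge\Delta$.

The points $(\tau_i,\eta_i)$ form a Poisson process of intensity $\lambda\,d\tau\,dF(y)$. Suppose that a customer is added with service time $y$ and arrival time $-y-v$, where $0\le v<w$. This raises $Y$ by one, and the customer is counted in $\Delta$ if and only if $W(-y-v)>v$ in the original system. By the Mecke formula \cite[Theorem 4.1]{LasPen18},
\begin{multline}
\label{eq:mecke}
E(G;\,Z\le n-\sqrt n)\ge E(\Delta;\,Y\le n-\sqrt n)\\
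=\lambda\int\int_0^wP\bigl(W(-y-v)>v,\ Y+1\le n-\sqrt n\bigr)\,dv\,dF(y).
\end{multline}
By stationarity, the integrand is at least $p\,(f_n(nv/\ell)-\epsilon_n(y,v))$, where
\[
\epsilon_n(y,v)=P\bigl(Y+1>n-\sqrt n\mid Z(-y-v)\ge n\bigr).
\]
Since $\lambda\ell/n=\rho\ell$, dominated convergence reduces the lemma to showing that $\sup_{v\le w}\epsilon_n(y,v)\to0$ for each $y>0$.

Let $n$ be so large that $w\le y/2$, and put $X=Z(-y-v)$. Each customer counted in $X$ is counted in $Y$, independently, with probability
\[
\varkappa=1-F^{(0)}(y+v-w)\le1-F^{(0)}(y/2)<1.
\]
The rest of $Y$ is an independent Poisson variable, and $EY=\lambda(1+w)$. Given $X$, therefore, $Y$ has mean $\lambda(1+w)+\varkappa(X-\lambda)$, and its variance is no greater than its mean. If $X\le n+\sqrt n$, the mean is at most
\[
n-F^{(0)}(y/2)\,\frac n\ell+T\ell+\sqrt n.
\]
As $\ell=o(\sqrt n)$, Chebyshev's inequality shows that $P(Y+1>n-\sqrt n\mid X)\to0$, uniformly over $v\le w$ and $X\le n+\sqrt n$. By \eqref{eq:overshoot}, $P(X>n+\sqrt n\mid X\ge n)\le\ell/\sqrt n\to0$. This completes the proof.
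\end{proof}

\begin{proof}[Proof of Theorem \ref{the:erlang}]
Fix $t\ge0$ and let $v=t\ell/n$. The number of customers with $\tau_i\le0$ and $\tau_i+\eta_i>v$ is Poisson with mean $\lambda(1-F^{(0)}(v))\ge\lambda(1-v)$. If it is at least $n$, then $W>v$ and $Z\ge n$. By a change of the Poisson parameter, Jensen's inequality and \eqref{eq:overshoot},
\[
f_n(t)\ge E\bigl((1-v)^Ze^{\lambda v}\mid Z\ge n\bigr)\ge(1-v)^{n+\ell}e^{\lambda v}=e^{-t+O(\ell^2/n)}.
\]
Hence
\begin{equation}
\label{eq:liminf}
\liminf_{n\to\infty}f_n(t)\ge e^{-t}.
\end{equation}
On the other hand, by \eqref{eq:budget} and Lemma \ref{le:echo}, for every $T$,
\begin{equation}
\label{eq:squeeze}
\frac{E(G;\,Z>n-\sqrt n)}{\rho\ell p}+\int_0^Tf_n(t)\,dt\le1+o(1).
\end{equation}
Applying Fatou's lemma and letting $T\to\infty$ gives
\begin{equation}
\label{eq:small}
E(G;\,Z>n-\sqrt n)=o(\ell p).
\end{equation}
In the same way, Fatou's lemma on $[0,T]\setminus[t_1,t_2]$ shows that $\limsup_n\int_{t_1}^{t_2}f_n(t)\,dt\le\int_{t_1}^{t_2}e^{-t}\,dt$ for $0\le t_1<t_2$. The $f_n$ being nonincreasing, $\limsup_nf_n(t_2)\le e^{-t_1}$. Together with \eqref{eq:liminf}, this implies that $f_n(t)\to e^{-t}$. By monotonicity, the convergence is uniform in $t\ge0$.

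Since
\[
0\le P(W>t\ell/n)-pf_n(t)\le P(Q\ge n>Z),
\]
it remains, in view of \eqref{eq:equiv}, to prove that $P(Q\ge n>Z)=o(p)$. On that event, $G=n-Z$. Hence, for $0<\delta<1/2$,
\[
P(Q\ge n>Z)\le\frac{EG}{\sqrt n}+\frac{E(G;\,Z>n-\sqrt n)}{\delta\ell}+\sum_{1\le j<\delta\ell}p_{n-j}.
\]
The first two terms are $o(p)$ by \eqref{eq:budget} and \eqref{eq:small}. The sum is empty unless $\delta\ell>1$. In that case $\rho>1/2$, so that $p_{n-j}\le\rho^{-j}p_n\le e^{2j/\ell}p_n\le ep_n$ for $j<\delta\ell$. The sum is thus at most $e\delta\ell p_n\sim e\delta p$. Letting $\delta\to0$ concludes the proof.
\end{proof}

\appendix

\section{Large deviations of counting renewal processes}
\label{sec:renewal}

Under a Cram\'er condition, results of the following kind are well known, see Puhalskii and Whitt \cite{PuhWhi97}. A proof is included because no such condition is assumed here.

\begin{lemma}
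\label{le:renewal}
Under \eqref{eq:hyp}, the processes $a_n=A_n/n$ obey the LDP in $\V$ with deviation function $I^A$.
\end{lemma}

\begin{proof}
By the definitions, $L(z)=\infty$ for $z<0$ and
\begin{equation}
\label{eq:L}
L(z)=\sup\{s-z\ln Ee^{s\xi}:\ Ee^{s\xi}<\infty\},\qquad z\ge0.
\end{equation}
Let $t_0<\ldots<t_m$ and $l_j=t_j-t_{j-1}$. It is proved first that the increments $(a_n(t_j)-a_n(t_{j-1}))_{1\le j\le m}$ obey the LDP with deviation function $\sum_jl_jL(x_j/l_j)$. By stationarity, one may take $t_0=0$. Exponential tightness follows from \eqref{eq:arr}, so local bounds suffice. Given $x_j\ge0$, let $c_j=x_1+\ldots+x_j$, $c_0=0$, and
\[
O_\epsilon=\{\abs{a_n(t_j)-c_j}<\epsilon\text{ for all }j\}.
\]
Let $\zeta_1=n\tau_1$ and $\zeta_i=n(\tau_i-\tau_{i-1})$ for $i\ge2$. These variables are independent, $\zeta_1$ has the equilibrium distribution of $\xi$, and the others are distributed as $\xi$.

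For the upper bound, take $s_1,\ldots,s_m$ with $Ee^{s_j\xi}<\infty$, and let $s^\ast=\max(0,s_1,\ldots,s_m)$. Then $Ee^{s^\ast\zeta_1}<\infty$. For $1\le i\le n(c_m+\epsilon)+1$, put $w_i=s_j$ if $n(c_{j-1}+\epsilon)+1<i\le n(c_j-\epsilon)$, and put $w_i=s^\ast$ for the remaining $O(\epsilon n+1)$ indices. On $O_\epsilon$, the spacings with all these indices cover $(0,t_m]$, and those of the $j$th group lie in $(t_{j-1},t_j]$. Hence $\sum_iw_i\zeta_i\ge n\sum_js_jl_j$ on $O_\epsilon$. By Markov's inequality,
\[
\limsup_{n\to\infty}\frac1n\ln P(O_\epsilon)\le-\sum_j\bigl(s_jl_j-x_j\ln Ee^{s_j\xi}\bigr)+O(\epsilon).
\]
Letting $\epsilon\to0$ and using \eqref{eq:L} gives the local upper bound.

For the lower bound, it may be assumed that all the $x_j$ are positive, because $L((1-\delta)z+\delta\rho)\le L(z)$ for $0\le\delta\le1$. Divide $\zeta_2,\zeta_3,\ldots$ into consecutive blocks, with $M$ blocks of $\lfloor nx_j/M\rfloor$ terms for each $j$ in turn. Require that $\zeta_1\le n\delta$ and that the sum of each block of the $j$th group be within $n\delta$ of $nl_j/M$. If $M$ is large and then $\delta$ is small, these requirements imply $O_\epsilon$ for all $n$ large. The lower bound in Cram\'er's theorem holds without moment conditions \cite[Theorem 2.2.3]{DemZei98}. By that bound, independence and \eqref{eq:L},
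\[
\liminf_{n\to\infty}\frac1n\ln P(O_\epsilon)\ge-\sum_jx_j\sup_s\Bigl(s\,\frac{l_j}{x_j}-\ln Ee^{s\xi}\Bigr)=-\sum_jl_jL(x_j/l_j).
\]

By the Dawson--G\"artner theorem, the families $(a_n(t),t\in\mathbb Q)$ obey the LDP in the product topology. On functions with $a(0)=0$, the deviation function is the supremum of the above sums over the partitions with rational points. Since $\psi$ is finite, the convex function $L$ is superlinear. Hence, as in \cite[Lemma 5.1.6]{DemZei98}, the supremum is finite only for restrictions of locally absolutely continuous functions, and for those it equals $I^A$. Taking righthand limits maps nondecreasing functions on $\mathbb Q$ continuously into $\V$. The contraction principle completes the proof.
\end{proof}

\end{document}
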